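\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{seur}[teor]{Corollary}
\newtheorem{lemma}[teor]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cig}{Cig}

\begin{document}

\title[Gromov hyperbolicity and higher order uniformity]{Gromov hyperbolicity and uniform domains of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C65; Secondary 30L10, 53C23.}

\begin{abstract}
We show that a domain in $\R^n$, or in any complete doubling length space, is Gromov hyperbolic in the quasihyperbolic metric exactly when its closed curves can be filled, up to loops of Whitney size, under the cigar condition that defines uniform domains. The criterion involves neither quasihyperbolic geodesics nor quasihyperbolic distances, and it can be tested one scale at a time. In all dimensions it derives hyperbolicity from connectivity properties of the complement. In every degree $m\ge1$ we identify the $m$--uniform domains of Alestalo and V\"ais\"al\"a with the domains that satisfy a linear quasihyperbolic isoperimetric inequality. Hence these classes are quasiconformally invariant. We also prove a ball separation theorem for their least $m$--dimensional fillings.
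\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subsetneq\R^n$, $n\ge2$, be a domain, and let $d(x)$ be the distance from $x$ to $\partial\Omega$. The \textit{quasihyperbolic distance} of Gehring and Palka \cite{GP} is
\[k(x,y)=\inf_\gamma\int_\gamma\frac{ds}{d},\]
where $\gamma$ runs over the rectifiable curves from $x$ to $y$ in $\Omega$. The infimum is attained \cite{GO}. One calls $\Omega$ \textit{$\delta$--hyperbolic} if each side of every geodesic triangle of $(\Omega,k)$ stays within $k$--distance $\delta$ of the two remaining sides, and \textit{Gromov hyperbolic} if this holds for some $\delta$. Uniform domains, simply connected plane domains and their quasiconformal images are examples. The basic description of this class is due to Bonk, Heinonen and Koskela \cite{BHK} and to Balogh and Buckley \cite{BB}. In it, $\ell$ denotes length and $\sigma$ the inner metric of $\Omega$.

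\begin{teor}\label{known}
A domain $\Omega\subsetneq\R^n$ is Gromov hyperbolic if and only if there is a constant $C$ such that
\[\ell(\alpha)\le C\ell(\gamma)\qquad\text{and}\qquad \sigma(z,\gamma)\le Cd(z)\quad\text{for all }z\in\alpha\]
whenever $\alpha$ is a quasihyperbolic geodesic and $\gamma$ is a curve in $\Omega$ with the same endpoints.
\end{teor}

These two inequalities are the Gehring--Hayman condition and the ball separation condition. Koskela, Lammi and Manojlovi\'c \cite{KLM} proved the same equivalence for bounded domains in Ahlfors regular, annularly quasiconvex length spaces, without any Poincar\'e inequality. A preprint of Guo, Huang and Wang \cite{GHW} treats doubling length spaces and states that ball separation alone is sufficient there. In the plane, Karafyllia and Ntalampekos \cite{KN} showed that the Gromov hyperbolic domains are the conformal images of uniform domains.

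None of these criteria can be read off from the domain. One first has to locate its quasihyperbolic geodesics, to find a conformal map, or, for the slice conditions of \cite{BB}, to estimate $k$. Uniform domains are different. For $K\subset\Omega$ and $c\ge1$ define the \textit{cigar neighborhood}
\[\Cig_c(K)=\{x\in\Omega:\dist(x,K)\le c\,d(x)\}.\]
By \cite{Ma}, a domain in $\R^n$ is uniform if and only if, for some $c$, any two of its points $x,y$ can be joined in $\Cig_c(\{x,y\})$ by a curve of diameter at most $c|x-y|$.

We show that Gromov hyperbolicity is the same cigar condition one dimension higher, with pairs of points replaced by closed curves. Since hyperbolicity does not see the topology of a bounded quasihyperbolic ball, small loops have to be disregarded. We call a closed curve $\beta$ in $\Omega$ a \textit{$c$--Whitney loop} if
\[\diam\beta\le c\dist(\beta,\partial\Omega).\]
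We write $\Cig^\sigma_c(K)$ for the smaller set obtained by measuring the distance to $K$ in the inner metric.

\begin{teor}\label{main}
Let $\Omega$ be a proper subdomain of a complete doubling length space. The following conditions are equivalent, and their constants depend only on each other and on the doubling constants.
\begin{enumerate}
\item[(a)] $\Omega$ is $\delta$--hyperbolic.
\item[(b)] Every closed curve $\gamma$ in $\Omega$ is homotopic in $\Cig^\sigma_c(\gamma)$ to a product of conjugates of $c$--Whitney loops.
\item[(c)] Every closed curve $\gamma$ in $\Omega$ is homologous modulo $2$ in $\Cig_c(\gamma)$ to a sum of $c$--Whitney loops.
\item[(d)] For each $r>0$, every closed curve $\gamma$ in $\{x\in\Omega:d(x)\ge r\}$ is homologous modulo $2$ in
\[\{x\in\Omega: d(x)\ge r/c,\ \dist(x,\gamma)\le cr\}\]
to a sum of $c$--Whitney loops and of a cycle on which $d\ge2r$.
\end{enumerate}
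\end{teor}

For example, in a simply connected plane domain the interior of a Jordan curve $\gamma$ lies in $\Cig_1(\gamma)$, whereas in the slab $\R^2\times(0,1)$ large horizontal circles violate (c). Condition (d) concerns one scale at a time. It says that a loop can be pushed twice as far from the boundary by a move comparable to its distance from the boundary.

The criterion is topological in form, so Alexander duality applies to it. This gives an analog, in all dimensions, of the hyperbolicity of plane domains with connected complement. The sphere $S^n$ carries its geodesic metric here, and homology is reduced singular homology modulo $2$. Say that $E\subset S^n$ is \textit{$\lambda$--acyclic in degree $j$ at scale $r$} if, for all $a\in E$, every $j$--cycle in $E\cap B(a,r)$ bounds in $E\cap B(a,\lambda r)$.

\begin{teor}\label{complement}
Let $E\subset S^n$, $n\ge2$, be compact and nonempty. Assume one of the following.
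\begin{enumerate}
\item[(i)] $E$ is $\lambda$--acyclic in degrees $0,\dots,n-3$ at all scales, and $\widetilde H_{n-2}(E)=0$.
\item[(ii)] $E$ is $\lambda$--acyclic in degrees $0,\dots,n-2$ at all scales $r\le r_0$.
\end{enumerate}
Then each component of $S^n\setminus E$ is $\delta$--hyperbolic, where $\delta$ depends only on $n$ and $\lambda$ and, in case \textup{(ii)}, on $r_0$.
\end{teor}

Thus, in $S^3$, every complementary component of a simply connected compact set of bounded turning is Gromov hyperbolic. Bounded turning cannot be omitted: the complement of two tangent closed balls is a M\"obius image of a slab.

Cigar conditions for cycles of higher dimension predate the theory of Gromov hyperbolic domains. They were studied by Alestalo \cite{Al}, Alestalo and V\"ais\"al\"a \cite{AV}, and Heinonen and Yang \cite{HY}. A domain in $\R^n$ is (homologically) \textit{$m$--uniform} if, for some $c$, every $m$--cycle $Z$ bounds a chain $T$ whose support satisfies
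\[|T|\subset\Cig_c(|Z|)\qquad\text{and}\qquad\diam|T|\le c\diam|Z|.\]
Theorem \ref{main} shows that $1$--uniform domains are Gromov hyperbolic. The next theorem gives the intrinsic meaning of $m$--uniformity in every positive degree. Fix a Whitney covering of $\Omega$, and let $N(K)$ be the number of its balls that meet $K$. A \textit{least filling} of a cycle is a family of as few Whitney balls as possible in whose union the cycle bounds. Put
\[\varrho(K)=\diam K+\dist(K,\partial\Omega).\]
See Section 2 for the precise definitions in metric spaces.

\begin{teor}\label{higher}
Let $\Omega$ be a proper subdomain of a complete doubling length space, let $m\ge1$, and fix any abelian coefficient group. The following conditions are quantitatively equivalent.
\begin{enumerate}
\item[(a)] $\Omega$ is $m$--uniform.
\item[(b)] There is $A$ such that every $m$--cycle $Z$ in $\Omega$ bounds a chain $T$ with $N(|T|)\le A\,N(|Z|)$.
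\end{enumerate}
When they hold, there is a constant $C$ with the following property. If $S$ is any $m$--chain in $\Omega$ and $F$ is the union of the balls of a least filling of $\partial S$, then
\begin{equation}\label{higherBS}
F\subset\Cig_C(|S|)\qquad\text{and}\qquad\diam F\le C\varrho(|S|).
\end{equation}
\end{teor}

For $m=1$ a least filling of two points is a shortest chain of Whitney balls, and \eqref{higherBS} consists of ball separation and a diameter version of the Gehring--Hayman condition. Since (b) refers to the quasihyperbolic geometry only, we obtain the following.

\begin{seur}\label{invariance}
Let $\Omega,\Omega'\subsetneq\R^n$ be $K$--quasiconformally equivalent domains and let $m\ge1$. If $\Omega$ is $m$--uniform with constant $c$, then $\Omega'$ is $m$--uniform with a constant depending only on $c$, $K$ and $n$.
\end{seur}

This is false for $m=0$, that is, for ordinary uniform domains, as a disk and a strip show. Note that $N$ disregards multiplicities. We do not prove a mass inequality for integral chains, nor a Gehring--Hayman inequality for areas.

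Several ingredients are known. The implication from (a) to (b) in Theorem \ref{main} rests on ball separation; our proof of the latter is a counting version of the Frostman measure argument of \cite{KLM}. That a linear isoperimetric inequality forces hyperbolicity goes back to Gromov \cite{Gr}, with homological versions in \cite{Ge,KK}, and our proof of this step uses detours as in Bonk \cite{Bo}. Benjamini and Schramm \cite{BS} used the smallness of conformal capacity to obstruct sphere packings of graphs, and Lemma \ref{mainlemma} is in that spirit. Minimizing chains serve as higher dimensional geodesics in Kleiner and Lang \cite{KL}. Duality between a domain and its complement is developed in \cite{GV,Va}. The new points are that cigar neighborhoods have linear quasihyperbolic size and that, conversely, linear isoperimetry confines least fillings to cigar neighborhoods.

Definitions are collected in Section 2. Section 3 contains three lemmas on Whitney balls and curves. In Section 4 we locate least fillings, and in Section 5 we prove the results stated above.

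\section{Definitions}

Throughout, $X$ is a complete length space, and its metric is written $|x-y|$. We assume that $X$ is \textit{doubling}: there are $C_0,Q\ge1$ such that a subset of a closed ball of radius $R$ whose points have mutual distances at least $r$ has at most $C_0(1+R/r)^Q$ points. Then $X$ is proper and geodesic. Ahlfors regular spaces are doubling, and a locally compact space is open in its completion, so this covers the setting of \cite{KLM}.

Let $\Omega\subsetneq X$ be a domain. We define $d$, $\sigma$, $k$, cigar neighborhoods and Whitney loops as in the introduction, and we write $\ell_k$ for quasihyperbolic length. The space $(\Omega,k)$ is proper and geodesic and has the original topology \cite[Proposition 2.8]{BHK}. Since $d$ is $1$--Lipschitz, a curve of length $s$ that starts at $x$ has quasihyperbolic length at least $\log(1+s/d(x))$. Hence
\begin{equation}\label{basic}
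\sigma(x,y)\le(e^{k(x,y)}-1)\,d(x)\qquad\text{and}\qquad d(y)\le e^{k(x,y)}d(x).
\end{equation}
Conversely, $|x-y|<d(x)/2$ implies $k(x,y)<1$. It follows from \eqref{basic} that
\begin{equation}\label{stable}
x\in\Cig_c(K),\quad k(x,y)\le a\quad\Longrightarrow\quad y\in\Cig_{(c+1)e^a}(K),
\end{equation}
and the same holds for $\Cig^\sigma$.

Fix a maximal set $V\subset\Omega$ whose points have mutual $k$--distances at least $1$. The \textit{Whitney balls} $B_v=\{x:k(v,x)<1\}$, $v\in V$, are connected and cover $\Omega$, and
\[B(v,d(v)/2)\subset B_v\subset B(v,2d(v)).\]
In particular $d(v)/2\le\diam B_v\le4d(v)$. For $K\subset\Omega$ and $U\subset V$ we set
\[N(K)=\#\{v\in V:B_v\cap K\ne\emptyset\},\qquad O(U)=\bigcup_{v\in U}B_v.\]
Distinct $v,w\in V$ are \textit{neighbors} if $B_v\cap B_w\neq\emptyset$, and then $k(v,w)<2$.

We use singular chains. The \textit{support} $|T|$ of a chain $T$ is the union of the images of its simplices with nonzero coefficient. When we say that cycles are homologous in a set, it is understood that they all lie in this set. Barycentric subdivision commutes with $\partial$ and does not enlarge supports, and a cycle is homologous in its support to its subdivision. A $1$--cycle modulo $2$ is homologous in its support to a finite sum of closed curves.

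We call $\Omega$ \textit{$m$--uniform} with constant $c$ if every $m$--cycle $Z$ in $\Omega$ bounds a chain $T$ with
\begin{equation}\label{muniform}
|T|\subset\Cig_c(|Z|)\qquad\text{and}\qquad\diam|T|\le c\,\varrho(|Z|).
\end{equation}
In $\R^n$ this agrees quantitatively with the definition in the introduction. Indeed, either $\varrho(|Z|)\le3\diam|Z|$, or $Z$ bounds in the convex hull of $|Z|$ and this hull lies in $\Cig_1(|Z|)$.

The letter $C$ denotes constants that depend only on $C_0$, $Q$ and the constants in the hypotheses of the statement being proved.

\section{Whitney balls and cigar neighborhoods}

Distinct points $v,w\in V$ satisfy $|v-w|\ge d(v)/2$. Therefore
\begin{equation}\label{packing}
\#\{v\in V:|v-a|\le R,\ d(v)\ge r\}\le C(1+R/r)^Q
\end{equation}
for all $a\in X$ and $R,r>0$. Thus each $v$ has at most $C$ neighbors, $N(O(U))\le C\,\#U$, and
\begin{equation}\label{curve}
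N(\gamma)\le C(1+\ell_k(\gamma))
\end{equation}
for every curve $\gamma$. By \eqref{packing}, a $c$--Whitney loop meets a bounded number of Whitney balls. Being connected, it has $k$--diameter bounded in terms of $c$, $C_0$ and $Q$. Conversely, a closed curve of $k$--diameter at most $a$ is a $2e^a$--Whitney loop by \eqref{basic}.

The first lemma says that the cigar neighborhood of a connected set, cut off at the scale of its diameter, contains no more Whitney balls than the set itself, up to a constant.

\begin{lemma}\label{counting}
Let $K\subset\Omega$ be connected and relatively compact, and let
\[S=\{x\in\Cig_c(K):d(x)\le c\diam K\}.\]
Then $N(S)\le CN(K)$.
\end{lemma}

\begin{proof}
Let $B_v$ meet $S$, and put $c_1=e(c+1)$. By \eqref{basic} and \eqref{stable} we have $d(v)\le c_1\diam K$, and there is $a\in K$ with $|v-a|\le2c_1d(v)$. As $K$ is connected, the function $x\mapsto|x-a|$ takes on $K$ every value between $0$ and $s=d(v)/(3c_1)$. Let $I(v)$ be the set of those $w\in V$ for which $B_w$ meets $K\cap\overline B(a,s)$. Then $s\le\sum_{w\in I(v)}\diam B_w$, that is,
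\begin{equation}\label{share}
1\le12c_1\sum_{w\in I(v)}\frac{d(w)}{d(v)}.
\end{equation}
If $w\in I(v)$, then $B_w$ contains a point within $(2c_1+1)d(v)$ of $v$. Hence
\begin{equation}\label{near}
d(w)\le Cd(v)\qquad\text{and}\qquad|v-w|\le Cd(v).
\end{equation}

Now fix $w$. By \eqref{packing}, for each integer $i$ at most $C$ points $v$ satisfy both \eqref{near} and $2^i\le d(v)/d(w)<2^{i+1}$, and there are none if $i<-C$. So the sum of $d(w)/d(v)$ over all $v$ with $w\in I(v)$ is at most $C$. Summing \eqref{share} over $v$ and changing the order of summation gives the claim.
\end{proof}

Next we prove ball separation in our setting; compare \cite{BHK,KLM,GHW}. We use the following form of \cite[Theorem 5.1]{BHK}. Suppose that $\Omega$ is $\delta$--hyperbolic and $z\in\Omega$. Let $\ell_\epsilon$ be the length obtained by integrating $e^{-\epsilon k(z,\cdot)}$ with respect to quasihyperbolic arc length, and let $d_\epsilon$ be the associated metric. There are $\epsilon>0$ and $D\geq1$, depending only on $\delta$, such that
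\begin{equation}\label{uniformization}
\ell_\epsilon(\alpha)\le D\,d_\epsilon(x,y)
\end{equation}
for every quasihyperbolic geodesic $\alpha$ from $x$ to $y$.

\begin{lemma}\label{separation}
Suppose that $\Omega$ is $\delta$--hyperbolic. If $\alpha$ is a quasihyperbolic geodesic and $\gamma$ is a curve with the same endpoints, then $\alpha\subset\Cig^\sigma_C(\gamma)$.
\end{lemma}

\begin{proof}
Let $x,y$ be the endpoints and let $z\in\alpha$. Suppose that $\sigma(z,\gamma)>2R$, where $R=Md(z)$ and $j_0=\lfloor\log(1+M)\rfloor\ge2$. We have to bound $j_0$. Since $k(z,x)\ge1$, inequality \eqref{uniformization} gives $d_\epsilon(x,y)\ge e^{-\epsilon}/D$.

Let $q\in\gamma$ and choose a quasihyperbolic geodesic from $z$ to $q$. Its length exceeds $2R$. Consider its subarc between the arc lengths $R$ and $2R$. This subarc lies in $\overline B(z,2R)$, and $k(z,\cdot)\ge j_0$ on it. For some $j\ge j_0$ it contains a point $\xi$ with
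\[j\le k(z,\xi)\le j+1\qquad\text{and}\qquad d(\xi)\ge R/j^2,\]
for otherwise its length would be at most $R\sum_{j\ge2}j^{-2}<R$.

Choose $v\in V$ with $\xi\in B_v$. Then $d(v)\ge R/(ej^2)$. Also $|v-z|\le CR$, because $d(\xi)\le3R$. By \eqref{packing}, at most $Cj^{2Q}$ points $v$ can occur for a given $j$. Moreover
\[d_\epsilon(q,v)\le\int_j^\infty e^{-\epsilon t}\,dt+e^{-\epsilon(j-1)}\le Ce^{-\epsilon j}.\]
We have thus covered the connected set $\gamma$ by $d_\epsilon$--balls, and so
\[e^{-\epsilon}/D\le d_\epsilon(x,y)\le C\sum_{j\ge j_0}j^{2Q}e^{-\epsilon j}.\]
This bounds $j_0$.
\end{proof}

The last lemma of this section is the form of Gromov's criterion that we need. Only the support of the filling is controlled in it.

\begin{lemma}\label{linear}
Suppose that for every rectifiable closed curve $\gamma$ in $\Omega$ there is a set $S\subset\Omega$ with $N(S)\le A(1+\ell_k(\gamma))$ in which $\gamma$ is homologous modulo $2$ to a sum of closed curves of $k$--diameter at most $A$. Then $\Omega$ is $\delta$--hyperbolic with $\delta=\delta(A)$.
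\end{lemma}

\begin{proof}
All geodesics in this proof are quasihyperbolic. Let $\alpha$ be a geodesic from $x$ to $y$, let $z\in\alpha$, and let $\eta$ be a rectifiable curve from $y$ to $x$ with $k(z,\eta)\ge t>0$. We first show that
\begin{equation}\label{detour}
t^2\le C(A)\,(1+\ell_k(\eta)).
\end{equation}
The map
\[f(q)=\bigl(k(x,q)-k(x,z),\ k(q,\alpha)\bigr)\]
is $1$--Lipschitz from $(\Omega,k)$ into the closed upper half plane with the maximum norm. It maps $\alpha$ isometrically onto a segment of the horizontal axis that contains $[-t,t]$. If $f(q)$ belongs to the rectangle $P=(-t/4,t/4)\times[0,t/4)$, then $k(q,z)<3t/4$. Hence $f(\eta)$ misses $P$. Let $\gamma$ be $\alpha$ followed by $\eta$. The downward vertical ray from an interior point $\xi$ of $P$ misses $f(\eta)$ and crosses $f(\alpha)$ once. So $f(\gamma)$ has odd winding number about $\xi$.

Let $S$ be the set associated with $\gamma$. If $\xi$ were at distance more than $A$ from $f(S)$, each of the small closed curves would be mapped into a square that misses $\xi$, and $f(\gamma)$ would bound modulo $2$ in $\R^2\setminus\{\xi\}$. Therefore the interior of $P$ is covered by $N(S)$ squares of side $2(A+1)$. Comparing areas, and using $\ell_k(\gamma)\le2\ell_k(\eta)$, we obtain \eqref{detour}.

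Next let $\beta$ be a curve each of whose subcurves has quasihyperbolic length at most three times the $k$--distance of its endpoints, and let $\alpha$ be a geodesic with the same endpoints as $\beta$. Let $z\in\alpha$ maximize $t=k(z,\beta)$. On the two sides of $z$ choose points $p,q\in\alpha$ at distance $2t$ from $z$, taking an endpoint of $\alpha$ if it is reached earlier. Let $p',q'$ be nearest points of $\beta$ to $p,q$. Going from $q$ to $q'$ along a geodesic, then to $p'$ along $\beta$, and then to $p$ along a geodesic, we get a curve of quasihyperbolic length at most $20t$ that stays at distance at least $t$ from $z$. By \eqref{detour}, $t\le t_0=t_0(A)$.

Any point $w\in\beta$ cuts $\beta$ into two parts. Since $\alpha$ is connected, some point of $\alpha$ is within $t_0$ of both parts. Then $w$ lies on a subcurve of $\beta$ of quasihyperbolic length at most $6t_0$ whose endpoints are within $t_0$ of $\alpha$. Hence $k(w,\alpha)\le4t_0$.

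Finally, consider a geodesic triangle with vertices $x,y,w$, and let $w'$ be a point of the side $[x,y]$ nearest to $w$. If $p\in[w,w']$ and $q\in[x,y]$, then $k(p,w')\le k(p,q)$ and so $k(p,w')+k(w',q)\le3k(p,q)$. Thus the preceding argument applies to both $[w,w']\cup[w',x]$ and $[w,w']\cup[w',y]$. It follows that $[x,y]$ lies within $4t_0$ of $[w,x]\cup[w,y]$.
\end{proof}

\section{The main lemma}

Given a finite set $\cW\subset V$ and $U\subset\cW$, we let $\partial U$ be the set of those points of $U$ that have a neighbor in $\cW\setminus U$. The main lemma converts an intrinsic isoperimetric property of $\cW$ into information about its position in $X$.

\begin{lemma}\label{mainlemma}
Let $\emptyset\ne\cS\subset\cW\subset V$ be finite sets such that
\begin{equation}\label{cheeger}
\#U\le H\,\#\partial U\qquad\text{for all }U\subset\cW\setminus\cS.
\end{equation}
Then every $z\in\cW$ satisfies
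\[\dist(z,\cS)\le Cd(z)\qquad\text{and}\qquad d(z)\le C\varrho(\cS).\]
\end{lemma}

\begin{proof}
Let $f\ge0$ be a function on $\cW$ that vanishes on $\cS$. Applying \eqref{cheeger} to the sets $\{f>t\}$ and integrating over $t>0$, we obtain
\[\sum_{v\in\cW}f(v)\le H\sum_{v\sim w}|f(v)-f(w)|,\]
where the second sum runs over the pairs of neighbors in $\cW$. Put $p=Q+1$ and apply this to $f^p$. Since $|a^p-b^p|\le p(a+b)^{p-1}|a-b|$ and the number of neighbors is bounded, H\"older's inequality gives
\begin{equation}\label{poincare}
\sum_{v\in\cW}f(v)^p\le C\sum_{v\sim w}|f(v)-f(w)|^p.
\end{equation}

Fix $z\in\cW\setminus\cS$ and set
\[g(v)=\log\Bigl(1+\frac{|v-z|}{d(z)}\Bigr),\qquad L=\min_{\cS}g,\qquad f=\Bigl(1-\frac gL\Bigr)^+.\]
Then $f(z)=1$ and $f=0$ on $\cS$. Let $v,w$ be neighbors with $g(v)\le g(w)$. Then $f(v)=f(w)$ unless $g(v)<L$, and by \eqref{basic}
\[|f(v)-f(w)|\le\frac1L\,\frac{|v-w|}{d(z)+|v-z|}\le\frac{e^2}{L}\,\frac{d(v)}{e^{g(v)}d(z)}.\]
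For an integer $j\ge0$ put $R_j=e^{j+1}d(z)$. If $j\le g(v)<j+1$, then both $|v-z|$ and $d(v)$ are at most $R_j$. By \eqref{packing}, at most $C2^{iQ}$ such points $v$ satisfy $2^{-i-1}<d(v)/R_j\le2^{-i}$. Hence
\[\sum_{j\le g(v)<j+1}\Bigl(\frac{d(v)}{e^{g(v)}d(z)}\Bigr)^p\le C\sum_{i\ge0}2^{i(Q-p)}\le C.\]
Summing over $j<L$ and using \eqref{poincare}, we get $1\le C(L+1)L^{-p}$. As $p>1$, this bounds $L$, which is the first claim.

For the second claim put $\varrho=\varrho(\cS)$, and note that $d\le\varrho$ on $\cS$. The sets
\[U_j=\{v\in\cW:d(v)>e^{2j}\varrho\},\qquad j\ge0,\]
are therefore disjoint from $\cS$. By the first claim, $U_j\setminus U_{j+1}$ lies within distance $Ce^{2j}\varrho$ of a fixed point of $\cS$. So it has at most $C$ points by \eqref{packing}. The values of $d$ at two neighbors differ by a factor less than $e^2$, whence $\partial U_j\subset U_j\setminus U_{j+1}$. Now \eqref{cheeger} gives
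\[\#U_j\le H\,\#(U_j\setminus U_{j+1})\le C.\]
In particular $\#U_0\le C$, and $U_{j+1}$ is strictly smaller than $U_j$ as long as $U_j\ne\emptyset$. Thus $U_j$ is empty for some $j\le C$.
\end{proof}

We now produce sets with property \eqref{cheeger} by minimization. The coefficient group is arbitrary.

\begin{lemma}\label{least}
Suppose that condition \textup{(b)} of Theorem \ref{higher} holds. Let $S\ne0$ be an $m$--chain in $\Omega$. Let $\cT\subset V$ be a set of least cardinality such that $Z=\partial S$ bounds in $O(\cT)$, say $Z=\partial T$ with $|T|\subset O(\cT)$. Then there is a finite set $\cW\supset\cT$ such that $T-S$ bounds in $O(\cW)$ and
\begin{equation}\label{location}
O(\cW)\subset\Cig_C(|S|),\qquad\diam O(\cW)\le C\varrho(|S|).
\end{equation}
\end{lemma}

\begin{proof}
Put $\cS=\{v\in V:B_v\cap|S|\ne\emptyset\}$. The cycle $T-S$ bounds in $\Omega$. Choose a set $\cW\supset\cS\cup\cT$ of least cardinality such that $T-S=\partial W$ for a chain $W$ in $O(\cW)$. We verify \eqref{cheeger}.

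Let $U\subset\cW\setminus\cS$. Then $O(U)$ misses $|S|$, and hence $|Z|\subset O(\cT\setminus U)$. We replace $W,T,S,Z$ by iterated barycentric subdivisions, keeping the sets $\cS,\cT,\cW$. This changes $Z$ by a boundary in $O(\cT\setminus U)$ and $T-S$ by a boundary in $O(\cS\cup\cT)$, so it does not affect the comparisons below. After enough subdivisions we may write $W=W_1+W_2$ and $T=T_1+T_2$, where
\begin{align*}
|W_1|&\subset O(U),&|W_2|&\subset O(\cW\setminus U),\\
|T_1|&\subset O(\cT\cap U),&|T_2|&\subset O(\cT\setminus U).
\end{align*}
Consider the chain
\[Y=\partial W_1-T_1=T_2-S-\partial W_2.\]
The first expression lies in $O(U)$ and the second in $O(\cW\setminus U)$. Thus $|Y|\subset O(\partial U)$.

The chain $T_2-Y=S+\partial W_2$ has boundary $Z$, and it lies in $O((\cT\setminus U)\cup\partial U)$. By the minimality of $\cT$,
\begin{equation}\label{Tsmall}
\#(\cT\cap U)\le\#\partial U.
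\end{equation}
Consequently the $m$--cycle $\partial W_1=Y+T_1$ meets at most $C\,\#\partial U$ Whitney balls. By (b) it bounds a chain $W_1'$ with $N(|W_1'|)\le C\,\#\partial U$. Now $\partial(W_1'+W_2)=T-S$, and so
\[(\cW\setminus U)\cup\cT\cup\{v:B_v\cap|W_1'|\neq\emptyset\}\]
is a competitor for $\cW$. Using \eqref{Tsmall} again, we conclude that
\[\#U\le\#(\cT\cap U)+N(|W_1'|)\le C\,\#\partial U.\]

Thus Lemma \ref{mainlemma} applies, and we return to the original chain $S$. Each $v\in\cS$ satisfies $\dist(v,|S|)\le2d(v)$ and $d(v)\le e\varrho(|S|)$, so $\varrho(\cS)\le C\varrho(|S|)$. Given $z\in\cW$, there is $v\in\cS$ with $|z-v|\le Cd(z)$, and then $d(v)\le Cd(z)$. Hence
\[\dist(z,|S|)\le Cd(z)\le C\varrho(|S|).\]
Together with \eqref{stable}, this gives \eqref{location}.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{main}]
(a)$\Rightarrow$(b). Divide $\gamma$ by points $x_0,x_1,\dots,x_l=x_0$ into subcurves $\gamma_i$, from $x_i$ to $x_{i+1}$, of $k$--diameter at most $1$. Let $\alpha_i$ be a quasihyperbolic geodesic from $x_0$ to $x_i$, parametrized by quasihyperbolic arc length and continued as a constant. By Lemma \ref{separation}, each $\alpha_i$ lies in $\Cig^\sigma_C(\gamma)$. Inside this set, $\gamma$ is homotopic to the product of the loops $\alpha_i\gamma_i\alpha_{i+1}^{-1}$.

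By thinness of triangles, $k(\alpha_i(t),\alpha_{i+1}(t))\le2\delta+2$ for all $t$. Join these two points by a geodesic for each integer $t$ smaller than the larger of the two lengths. We obtain a ladder whose last rung is $\gamma_i$. It expresses $\alpha_i\gamma_i\alpha_{i+1}^{-1}$ as a product of conjugates of loops of $k$--diameter at most $C$, and these are Whitney loops. By \eqref{stable}, the ladder lies in $\Cig^\sigma_C(\gamma)$ for a larger $C$.

(b)$\Rightarrow$(c). This follows by passing from homotopy to homology, since $\Cig^\sigma_c(\gamma)\subset\Cig_c(\gamma)$.

(c)$\Rightarrow$(d). Suppose that $d\ge r$ on $\gamma$. Write $\gamma=\partial T+\sum_i\beta_i$, where $T$ and the $c$--Whitney loops $\beta_i$ lie in $\Cig_c(\gamma)$. On this set $d(x)\ge r-cd(x)$, so $d\ge r/(1+c)$. Call $\beta_i$ low if it contains a point with $d<2r$. On a low loop we have $d\le2(1+c)r$.

After subdividing all chains we may write $T=T_1+T_2$, with $d<3r$ on $|T_1|$ and $d>2r$ on $|T_2|$. Then $\gamma$, $T_1$ and the low loops lie within distance $2c(1+c)r$ of $\gamma$. Hence so does the cycle
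\[Z=\gamma+\partial T_1+\sum_{\text{low}}\beta_i=\partial T_2+\sum_{\text{not low}}\beta_i.\]
The last expression shows that $d\ge2r$ on $|Z|$. This is (d) with constant $2c(1+c)$.

(d)$\Rightarrow$(a). We verify the hypothesis of Lemma \ref{linear}. Let $\gamma$ be a rectifiable closed curve and let $r_0=\min_\gamma d$. If $\diam\gamma\le r_0$, then $\gamma$ is a $1$--Whitney loop and we take $S=\gamma$. Otherwise put $r_j=2^jr_0$, and let $J$ be the first index with $r_J\ge\diam\gamma$. Set
\[S_j=\{x\in\Omega:d(x)\ge r_j/c,\ \dist(x,\gamma)\le2cr_j\},\qquad S=\bigcup_{j=0}^JS_j.\]

Starting from $Z_0=\gamma$, we construct cycles $Z_j$ on which $d\ge r_j$ and $\dist(\cdot,\gamma)\le cr_j$. Given $Z_j$, we replace it by a sum of closed curves in its support and apply (d) with $r=r_j$ to each of them. This shows that $Z_j$ is homologous in $S_j$ to a sum of $c$--Whitney loops and a cycle $Z_{j+1}$ of the required kind. Every closed curve in $|Z_J|$ has diameter at most $(2c+1)r_J$, and so it is a $(2c+1)$--Whitney loop.

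Thus $\gamma$ is homologous in $S$ to a sum of closed curves of $k$--diameter at most $C$. We have $S\subset\Cig_{2c^2}(\gamma)$. Since $r_J<2\diam\gamma$, we also have $d\le(2+4c)\diam\gamma$ on $S$. Lemma \ref{counting} and \eqref{curve} now give $N(S)\le C(1+\ell_k(\gamma))$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{complement}]
Let $\gamma$ be a closed curve in a component $\Omega$ of $S^n\setminus E$. Write $h(x)=\dist(x,\gamma)$ and $u(x)=\dist(x,E)$, so that $u=d$ on $\Omega$. We verify condition (c) of Theorem \ref{main} with a large constant $c$ that depends only on the stated data.

Choose a compact polyhedron $P$ with
\[\{h\le cu/2\}\subset P\subset\{h<cu\}.\]
This is possible because the first set is compact and is contained in the last, which is open. Note that $\gamma\subset P\subset S^n\setminus E$. In case (i) put $P_0=\emptyset$. In case (ii) let $r_1>0$ be small in terms of $n,\lambda,r_0$, and choose a compact polyhedron $P_0$ with
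\[\{u\ge r_1\}\subset P_0\subset\{u\ge r_1/2\}.\]
If $c\ge4\pi/r_1$, then $P_0\subset P$, and every closed curve in $P_0\cap\Omega$ is a $c$--Whitney loop. Every singular simplex in $P$ lies either in $\Omega$ or outside it, and $P\cap\Omega\subset\Cig_c(\gamma)$. It is therefore enough to show that $\gamma$ is homologous in $P$ to a cycle in $P_0$.

Suppose not. By Alexander duality, the linking pairing
\[H_1(P)\times\widetilde H_{n-2}(S^n\setminus P)\to\Z_2\]
is nondegenerate. So there is an $(n-2)$--cycle $Z$ in $S^n\setminus P$ that links $\gamma$ and links no $1$--cycle of $P_0$. On $|Z|$ we have $u<2h/c$. We may take $Z$ simplicial in a triangulation so fine that $\diam\tau\le h(x)/c$ whenever $\tau$ is a simplex of $Z$ and $x\in\tau$.

We push $Z$ into $E$. For each vertex $x$ of $Z$ let $\varphi(x)$ be a nearest point of $E$. By induction on $j\le n-2$ we choose, for each $j$--dimensional face $\tau$ of a simplex of $Z$, a singular chain $\varphi(\tau)$ in $E$ such that
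\[\partial\varphi(\tau)=\varphi(\partial\tau)\qquad\text{and}\qquad|\varphi(\tau)|\subset B(x,C_jh(x)/c)\]
for the vertices $x$ of $\tau$. Here $C_j$ depends only on $j$ and $\lambda$. The inductive step uses $\lambda$--acyclicity in degree $j-1\le n-3$, and the fact that $h$ varies by a factor at most $2$ on $\tau$. The scales involved are less than $r_0$ if $c$ is large.

Small balls in $S^n$ are contractible. A second induction therefore gives chains $G(\tau)$ with
\[\partial G(\tau)=\tau+\varphi(\tau)+G(\partial\tau)\qquad\text{and}\qquad|G(\tau)|\subset B(x,C_j'h(x)/c),\]
where $C_j'$ depends only on $j$ and $\lambda$. For large $c$ these balls miss $\gamma$. Hence $Z$ is homologous to $\varphi(Z)$ in $S^n\setminus\gamma$.

In case (i), the cycle $\varphi(Z)$ bounds in $E$ by assumption. In case (ii), $Z$ links no $1$--cycle of $P_0$, so duality shows that $Z=\partial Y$ for a chain $Y$ in $S^n\setminus P_0\subset\{u<r_1\}$. We may choose the triangulation above so fine that $Y$ is simplicial too, with simplices of diameter at most $r_1$. For large $c$ the chains $\varphi(\tau)$ lie within $r_1$ of $\tau$. The same induction, now in degrees up to $n-2$ and at scales at most $C(n,\lambda)r_1\le r_0$, extends $\varphi$ to $Y$. Thus $\varphi(Z)=\partial\varphi(Y)$ bounds in $E$ in this case as well.

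In both cases $Z$ bounds in $S^n\setminus\gamma$. This contradicts the fact that $Z$ links $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Assume (a), and let $Z$ be an $m$--cycle. The union of the Whitney balls that meet $|Z|$ has components $O(V_1),\dots,O(V_l)$, where $\sum_i\#V_i=N(|Z|)$. Write $Z=\sum_iZ_i$ with $|Z_i|\subset O(V_i)$. Each $Z_i$ is a cycle, since $m\ge1$. Let $T_i$ be a filling of $Z_i$ that satisfies \eqref{muniform}.

On $O(V_i)$ we have $d\le C\diam O(V_i)$, because $\diam B_v\ge d(v)/2$. Hence $\varrho(|Z_i|)\le C\diam O(V_i)$, and so $d\le C\diam O(V_i)$ on $|T_i|$ as well. Lemma \ref{counting} with $K=O(V_i)$ gives
\[N(|T_i|)\le CN(O(V_i))\le C\,\#V_i.\]
Thus $T=\sum_iT_i$ is a filling of $Z$ as required in (b).

Assume (b). If $S\ne0$ is an $m$--cycle, we apply Lemma \ref{least} with $\cT=\emptyset$ and $T=0$. Then $S$ bounds in $O(\cW)$, and \eqref{location} gives (a). If $S\neq0$ is any $m$--chain and $F=O(\cT)$ comes from a least filling of $\partial S$, then $F\subset O(\cW)$, and \eqref{location} gives \eqref{higherBS}.
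\end{proof}

\begin{proof}[Proof of Corollary \ref{invariance}]
Let $f\colon\Omega\to\Omega'$ be $K$--quasiconformal. By \cite[Theorem 3]{GO}, both $f$ and $f^{-1}$ map sets of quasihyperbolic diameter at most $2$ to sets of quasihyperbolic diameter at most $C(n,K)$. By \eqref{packing}, $N(f(E))$ is then comparable to $N(E)$ for all $E\subset\Omega$. Since $f$ is a homeomorphism, it preserves condition (b) of Theorem \ref{higher}, and the claim follows from that theorem.
\end{proof}

\end{document}
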